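\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Moments of a family of Hecke $L$-functions]{On the first and second moments of a family of Hecke $L$-functions at the central point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Snaith averaged the values $L(1/2,\chi^{4n-3})$ over $n\le N$, where $\chi$ is the Gr\"ossencharacter of an elliptic curve of conductor $49$. They evaluated the first moment with an error $O(N^{-1/2}\log N)$ and conjectured a formula for the second moment with an error $O(N^{-1/2+\ve})$. We prove their formula for the second moment with an error $O(N^{-1/3}\log N)$. We obtain the conjectured error term for almost all $N$, and for every $N$ when the average is smoothed, and we show that its exponent is best possible. For the first moment we reduce the error to $O(N^{-701/1040+\ve})$ and show that its exact order in mean square is $N^{-3/4}$. All of the results are unconditional.
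\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The recipe of \cite{CFKRS} predicts the moments of a family of $L$-functions together with all of their lower order terms, and an asymptotic formula with a power saving is needed to put such a prediction to the test. Conrey and Snaith \cite{CS} considered the odd powers of the Gr\"ossencharacter $\chi$ of $\mathbb Q(\sqrt{-7})$ that belongs to an elliptic curve of conductor $49$. The $L$-functions of these characters are the primitive factors of the odd symmetric power $L$-functions of the curve, and the moments in question are
\begin{equation}
\mathcal M_k(N)=\frac1N\sum_{n=1}^N L(1/2,\chi^{4n-3})^k .
\end{equation}
The limit of $\mathcal M_1(N)$ was known from the work of Greenberg \cite{Gr} and of Rodriguez Villegas and Zagier \cite{RVZ}. Conrey and Snaith proved that
\begin{equation}\label{eq:old}
\mathcal M_1(N)=\frac{2\pi}{\sqrt7}+O\Big(\frac{\log N}{\sqrt N}\Big),\qquad \mathcal M_2(N)\ll\log^2N .
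\end{equation}
They posed the problem of evaluating $\mathcal M_2(N)$ asymptotically, and they conjectured that
\begin{equation}\label{eq:conj}
\mathcal M_2(N)=\frac{3\pi}{\sqrt7}(\log N+C)+O(N^{-1/2+\ve}),
\end{equation}
where
\begin{equation}\label{eq:C}
C=\gamma+3\frac{L'}{L}(1,\chi_{-7})-2\frac{\zeta'}{\zeta}(2)+\frac{\log 7}{8}+\log\frac7\pi-1 .
\end{equation}

We know of no later improvement of \eqref{eq:old}. The closest work is that of Gao \cite{Gao} on the unramified angular characters of imaginary quadratic fields of class number one. For that family he obtains the first moment with the same error as in \eqref{eq:old}, and the leading term of the second moment with a saving of one logarithm. Yang \cite{Yang} has evaluated first moments of canonical Hecke $L$-functions, but there the average is over characters of a single weight and the discriminant grows.

In this paper we prove that
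\begin{align*}
\mathcal M_1(N)&=\frac{2\pi}{\sqrt7}+O(N^{-701/1040+\ve}),\\
\mathcal M_2(N)&=\frac{3\pi}{\sqrt7}(\log N+C)+O(N^{-1/3}\log N);
\end{align*}
see Theorems \ref{thm:first} and \ref{thm:second}. Here $701/1040=0.674\ldots$. The second formula confirms both main terms of the conjecture. In Section \ref{sec:size} we find the true size of the two errors. In mean square the first has exact order $N^{-3/4}$, and the second has order $N^{-1/2}$ up to a power of $\log N$. In particular \eqref{eq:conj} is true for almost all $N$. We also prove it for every $N$, and without the $\ve$, when the sum carries a smooth weight, and we show that the error in \eqref{eq:conj} is $\Omega_\pm(N^{-1/2})$. We do not prove \eqref{eq:conj} for every $N$ with the sharp cutoff. That would imply $L(1/2,\chi^{4n-3})\ll n^{1/4+\ve}$, the counterpart of the unproved bound $\zeta(1/2+it)\ll t^{1/8+\ve}$.

No approximate functional equation is used. We start instead from the classical fact that the central values are the Taylor coefficients of an Eisenstein series of weight one at a CM point. This relates the first moment to the lattice points in an ellipse, in much the way that Jutila \cite{Ju} related the mean square of $\zeta(s)$ to the divisor problem. It also turns the second moment into an integral over a large hyperbolic circle, which we expand spectrally. Reznikov \cite{Rez} introduced an identity of this kind in order to bound the spherical Fourier coefficients of Maass forms. Our form is not square integrable, so we regularize it in the spirit of Zagier \cite{Za}. We bound the spectral coefficients by analytic continuation, an idea of Sarnak \cite{Sa} and of Bernstein and Reznikov \cite{BR}; see \cite{KMP} for holomorphic forms on compact surfaces. The passage from a spectral formula to pointwise, mean square and $\Omega$-results is modeled on the work of Good \cite{Go} and of Ivi\'c and Motohashi \cite{IM,Mo} in the $t$-aspect.

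\subsection{Background to the central values}

Let $K=\mathbb Q(\sqrt{-7})$, $\varpi=(1+\sqrt{-7})/2$ and $\mathcal O=\mathbb Z[\varpi]$. The class number is $1$, the units are $\pm1$, and $2=\varpi\overline\varpi$. We regard $\chi_{-7}=(\frac{\cdot}{7})$ also as a character of $\mathcal O/(\sqrt{-7})=\mathbb Z/7\mathbb Z$. Then $\chi((\alpha))=\chi_{-7}(\alpha)\alpha$ and
\begin{equation}
L(s,\chi^{2n+1})=\frac12\sum_{0\ne\alpha\in\mathcal O}\frac{\chi_{-7}(\alpha)\alpha^{2n+1}}{|\alpha|^{2s+2n+1}}\qquad(n\ge0).
\end{equation}
This function is entire, and the sign of its functional equation is $(-1)^n$. Put
\[
a_n=L(1/2,\chi^{2n+1}).
\]
Thus $a_n=0$ for odd $n$. We have $a_n\ge0$ by \cite{RVZ}, and $a_n\ll n+1$ by convexity.

Let $R(m)$ be the number of $\alpha\in\mathcal O$ of norm $m$, and put
\[
y_0=\frac1{2\sqrt7},\qquad z_0=\frac12+iy_0,\qquad \beta=\pi y_0,\qquad G(z)=2\beta\sum_{m=0}^\infty R(m)e^{2\pi imz}.
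\]
The theta series $G$ has weight one and character $\chi_{-7}$ on $\Gamma_0(7)$, and $G(-1/7z)=-i\sqrt7zG(z)$. The next identity is classical (compare \cite{RVZ}). We include the proof in order to fix the normalization.

\begin{lemma}\label{lem:gen}
For $|w|<1$ let $z(w)=(z_0-\overline z_0w)/(1-w)$. Then
\begin{equation}
G(z(w))=(1-w)\sum_{n=0}^\infty a_nw^n .
\end{equation}
\end{lemma}

\begin{proof}
By Hecke \cite{He}, the series
\[
G(z,s)=\frac12\sum_{(c,d)\ne(0,0)}\frac{\chi_{-7}(d)}{(7cz+d)|7cz+d|^{2s}}\qquad(\Re s>1/2)
\]
continues analytically in $s$, along with its derivatives in $z$, and
\[
G(z,0)=L(1,\chi_{-7})+\frac{2\pi}{\sqrt7}\sum_{m\ge1}\sum_{d\mid m}\chi_{-7}(d)e^{2\pi imz}=G(z).
\]
Since $7z_0=3+\varpi=\sqrt{-7}\,\overline\varpi$, the number $\alpha=7cz_0+d$ runs over $\mathcal O$, and $\chi_{-7}(d)=\chi_{-7}(\alpha)=\chi_{-7}(\overline\alpha)$. Also $7cz(w)+d=(\alpha-\overline\alpha w)/(1-w)$. Hence
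\[
\frac{G(z(w),s)}{(1-w)|1-w|^{2s}}=\frac12\sum_{\alpha\ne0}\frac{\chi_{-7}(\alpha)}{\alpha|\alpha|^{2s}}
\Big(1-\frac{\overline\alpha}{\alpha}w\Big)^{-1-s}\Big(1-\frac{\alpha}{\overline\alpha}\overline w\Big)^{-s}.
\]
Applying $(\partial/\partial w)^n$ at $w=0$ gives $(1+s)\cdots(n+s)L(1/2+s,\chi^{2n+1})$ on the right. Now continue to $s=0$.
\end{proof}

For $u>0$ we write $S_k(u)=\sum_{n+1/2\le u}a_n^k$ and
\[
\Delta_1(u)=S_1(u)-2\beta u,\qquad \Delta_2(u)=S_2(u)-3\beta u\Big(\log\frac u2+C\Big).
\]
Since $S_k(2N)=N\mathcal M_k(N)$, the errors to be studied are $E_k(N)=\Delta_k(2N)$, that is,
\begin{equation}
\frac{E_1(N)}N=\mathcal M_1(N)-\frac{2\pi}{\sqrt7},\qquad
\frac{E_2(N)}N=\mathcal M_2(N)-\frac{3\pi}{\sqrt7}(\log N+C).
\end{equation}
Throughout, $\xi=\sigma+i\theta$ denotes a complex number with $\sigma>0$, and $X$ is large.

\section{Asymptotic formulae for the moments}

\subsection{The first moment}

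Huxley \cite{Hu} proved that the number of integer points in the dilation by $t$ of a fixed ellipse differs from its area by $O(t^{131/208+\ve})$. Therefore
\begin{equation}\label{eq:ellipse}
A(x):=\sum_{0\le m\le x}R(m)=4\beta x+O\big((1+x)^{\vartheta}\big)
\end{equation}
for every $\vartheta>131/416$.

\begin{theorem}\label{thm:first}
If \eqref{eq:ellipse} holds for some $\vartheta\in[1/4,1/3]$, then $E_1(N)\ll N^{(1+2\vartheta)/5+\ve}$. In particular,
\begin{equation}
\mathcal M_1(N)=\frac{2\pi}{\sqrt7}+O(N^{-701/1040+\ve}).
\end{equation}
\end{theorem}

\begin{proof}
Take $w=\pm e^{-\xi}$ in Lemma \ref{lem:gen}. As $a_n=0$ for odd $n$, we find that
\begin{equation}\label{eq:two}
\sum_{n\ge0}a_ne^{-(n+1/2)\xi}=\frac{G(\frac12+iy_0\coth\frac\xi2)}{2\sinh\frac\xi2}=\frac{G(\frac12+iy_0\tanh\frac\xi2)}{2\cosh\frac\xi2}.
\end{equation}
For integers $M\ge1$ we have $\Delta_1(M)=\sum_{n<M}(a_n-2\beta)$, so that
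\begin{equation}\label{eq:D}
D(\xi):=\sum_{M\ge1}\Delta_1(M)e^{-M\xi}=\frac1{2\sinh\frac\xi2}\Big(\sum_{n\ge0}a_ne^{-(n+1/2)\xi}-\frac{\beta}{\sinh\frac\xi2}\Big).
\end{equation}
The norm of $\alpha$ is even exactly when $\varpi$ or $\overline\varpi$ divides $\alpha$. It follows that
\[
\sum_{0\le m\le x}(-1)^mR(m)=-A(x)+4A(x/2)-2A(x/4),
\]
and so by \eqref{eq:ellipse}
\[
Q(u):=\beta\sum_{0\le m\le u/\beta}(-1)^mR(m)-2\beta u\ll(1+u)^\vartheta .
\]
For $\Re\tau>0$ we have $\tau\int_0^\infty Q(u)e^{-u\tau}du=\frac12G(\frac12+iy_0\tau/2)-2\beta/\tau$. With $\tau=2\tanh\frac\xi2$, the last expression in \eqref{eq:two} now gives
\begin{equation}\label{eq:DQ}
D(\xi)=\frac1{\cosh^2\frac\xi2}\int_0^\infty Q(u)e^{-2u\tanh(\xi/2)}\,du .
\end{equation}

Fix a Schwartz function $\phi\ge0$ of integral $1$ whose transform $\hat\phi(\theta)=\int\phi(u)e^{-iu\theta}du$ is supported in $[-1,1]$. Let $X^{1/4}\le H\ll X^{1/3}$ and $\sigma=1/X$. By \eqref{eq:DQ},
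\[
I(X):=\frac1H\sum_{M\ge1}\Delta_1(M)e^{1-M/X}\phi\Big(\frac{X-M}H\Big)=\int_0^\infty Q(u)J(u)\,du,
\]
where
\[
J(u)=\frac1{2\pi}\int\hat\phi(H\theta)\frac{e^{1-ud(\theta)}}{\cosh^2\frac\xi2}\,e^{if(\theta)}\,d\theta,
\qquad f(\theta)=X\theta-2u\tan\frac\theta2,
\]
and $d(\theta)=\int_0^{1/X}\cosh^{-2}\frac{s+i\theta}2\,ds$. On the range of integration $\Re d\gg1/X$, while $d$ and its derivatives are $O(1/X)$. So every $\theta$-derivative of $e^{-ud(\theta)}$ is bounded uniformly in $u>0$.

Split $J$ smoothly into $O(\log X)$ pieces $J_\lambda$. The first has $\lambda=X^{-1/3}$ and is supported on $|\theta|\ll\lambda$. The others are supported on $|\theta|\asymp\lambda$, where $X^{-1/3}<\lambda\ll1/H$. The $j$th derivative of the amplitude of $J_\lambda$ is $O(\lambda^{-j})$, and
\[
f'(\theta)=X-u+O(u\lambda^2),\qquad f^{(j)}(\theta)\ll u\lambda^{3-j}\quad(j\ge2).
\]
If $|u-X|>X^{1+\ve}\lambda^2$, then $\lambda|u-X|>X^\ve$, and repeated integration by parts gives $J_\lambda(u)\ll_B\lambda(\lambda|u-X|)^{-B}$. These $u$ are negligible. For the other $u$ we have $u\asymp X$ and $J_\lambda(u)\ll(X\lambda)^{-1/2}$. This is trivial for the first piece, and for the rest it is the second derivative test, since $|f''|\asymp X\lambda$. Thus
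\begin{equation}\label{eq:I}
I(X)\ll\sum_\lambda X^{\vartheta}\,X^{1+\ve}\lambda^2\,(X\lambda)^{-1/2}\ll X^{\vartheta+1/2+\ve}H^{-3/2}.
\end{equation}

Since $a_n\ge0$, we have $\Delta_1(M')\ge\Delta_1(M)-2\beta(M'-M)$ for $M'\ge M$. Take $H=N^{(1+2\vartheta)/5}$ and $X=X_\pm=2N\pm N^\ve H$. The weights in $I(X)$ are non-negative, have sum $1+o(1)$, and are negligible for $|M-X|>N^\ve H$. So $I(X_+)$ bounds $\Delta_1(2N)$ from above and $I(X_-)$ bounds it from below, and
\[
\Delta_1(2N)\ll|I(X_+)|+|I(X_-)|+N^\ve H\ll N^\ve H
\]
by \eqref{eq:I}. Finally $\frac15(1+2\cdot\frac{131}{416})=\frac{339}{1040}$.
\end{proof}

Conrey and Snaith also asked for a subconvexity bound. Taking the difference $E_1(n)-E_1(n-1)$ gives one whose exponent is below the Weyl exponent $1/3$, which for Gr\"ossencharacters goes back to Kaufman \cite{Ka}.

\begin{corollary}
We have $L(1/2,\chi^{4n-3})\ll n^{339/1040+\ve}$.
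\end{corollary}

\subsection{The second moment}

\begin{theorem}\label{thm:second}
For $N\ge2$, with $C$ as in \eqref{eq:C},
\begin{equation}
\mathcal M_2(N)=\frac{3\pi}{\sqrt7}(\log N+C)+O(N^{-1/3}\log N).
\end{equation}
\end{theorem}

The proof rests on three lemmas. We first collect the facts that we need from spectral theory, for which \cite{Iw} is a reference. Let $\Gamma$ be generated by $\Gamma_0(7)$ and $z\mapsto-1/7z$. It has one cusp, and its Eisenstein series is
\begin{equation}\label{eq:eis}
\mathcal E(z,s)=\frac{E(z,s)+E(7z,s)}{1+7^s},
\end{equation}
where $E(z,s)$ is that of $SL_2(\mathbb Z)$. Hence the residual spectrum consists of the constants, and $\mathcal E_t(z):=\mathcal E(z,1/2+it)$ vanishes at $t=0$. Let $u_j$ be a real orthonormal basis of Maass cusp forms for $\Gamma$, with eigenvalues $1/4+t_j^2$. Cuspidal eigenvalues of $\Gamma(7)$ are at least $\frac32(\pi/7)^2>\frac14$ (see \cite[\S11.3]{Iw}), so we may take $t_j>0$. The pre-trace formula gives the standard bound
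\begin{equation}\label{eq:weyl}
\sum_{|t_j-T|\le1}u_j(z)^2+\int_{T-1}^{T+1}|\mathcal E_t(z)|^2dt\ll T\qquad(T\ge1),
\end{equation}
locally uniformly in $z$.

With $z=x+iy$ and $\eta$ denoting Dedekind's function, put
\[
V(z)=\frac y{y_0}|G(z)|^2,\qquad U(z)=-\log\big(y|\eta(z)\eta(7z)|^2\big),\qquad \Phi=V-3\beta(U+c_1),
\]
where
\[
c_1=\gamma-\log4\pi+2\frac{L'}L(1,\chi_{-7})-2\frac{\zeta'}\zeta(2)+\frac{\log7}8 .
\]
These functions are $\Gamma$-invariant. As $y\to\infty$ we have $V=4\pi\beta y$ and $U=\frac{4\pi}3y-\log y$, up to terms that decay exponentially with all their derivatives. The multiples of $y$ cancel in $\Phi$. So $\Phi$ and all its images under the Maass operators are $O(\log y)$ and are square integrable. Define measures on $t>0$ by
\begin{align*}
d\mu(t)&=\sum_j\langle\Phi,u_j\rangle u_j(z_0)\,\delta_{t_j}+\frac1{2\pi}\langle\Phi,\mathcal E_t\rangle\mathcal E_t(z_0)\,dt,\\
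d\nu(t)&=\sum_j\langle\Phi,u_j\rangle^2\,\delta_{t_j}+\frac1{2\pi}|\langle\Phi,\mathcal E_t\rangle|^2\,dt .
\end{align*}
All moments of $\nu$ are finite. By \eqref{eq:weyl} and Cauchy's inequality, the spectral expansion of $\Phi$ converges absolutely and locally uniformly, and $\mu$ is a finite real measure.

\begin{lemma}\label{lem:identity}
Let $c=C+1-\gamma-\log2$, and let $P_{-1/2+it}$ be the Legendre function. For $0\le r<1$,
\begin{equation}\label{eq:identity}
(1-r)\sum_{n\ge0}a_n^2r^n=3\beta\Big(\log\frac1{1-r}+c\Big)+\int_0^\infty P_{-1/2+it}\Big(\frac{1+r}{1-r}\Big)d\mu(t).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\Phi$ has mean zero. We have
\[
\int_0^1\Phi(x+iy)\,dx=4\pi\beta y\sum_{m\ge1}R(m)^2e^{-4\pi my}+3\beta(\log y-c_1).
\]
The first term on the right is $\frac1{2\pi i}\int_{(2)}\mathcal R(s)y^{1-s}ds$, where, on comparing Euler factors,
\[
\mathcal R(s)=\beta(4\pi)^{1-s}\Gamma(s)\frac{4\zeta_K(s)^2}{(1+7^{-s})\zeta(2s)}
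=\frac{3\beta}{(s-1)^2}+\frac{3\beta c_1}{s-1}+\cdots .
\]
Move the line to $\Re s=1/2$. The residue cancels $3\beta(\log y-c_1)$, and so
\[
\int_0^1\Phi(x+iy)\,dx=\frac1{2\pi}\int_{-\infty}^\infty\mathcal R(\tfrac12+it)y^{1/2-it}dt .
\]
By the spectral expansion and the functional equation of $\mathcal E$, the left side is also the mean of $\Phi$ plus $\frac1{2\pi}\int\langle\Phi,\mathcal E_{-t}\rangle y^{1/2-it}dt$. Letting $y\to0$ shows that the mean is $0$. It then follows that
\begin{equation}\label{eq:RS}
\langle\Phi,\mathcal E_{-t}\rangle=\mathcal R(\tfrac12+it).
\end{equation}

Now average $V=3\beta(U+c_1)+\Phi$ over the points $z(w)$ with $|w|^2=r$. They form the hyperbolic circle about $z_0$ whose radius $\rho$ satisfies $\cosh\rho=(1+r)/(1-r)$. Since $\Im z(w)=y_0(1-|w|^2)/|1-w|^2$, Lemma \ref{lem:gen} shows that the average of $V$ is the left side of \eqref{eq:identity}. The function $U(z(w))+\log(1-|w|^2)$ is harmonic, so the average of $U$ is $U(z_0)-\log(1-r)$. The average of an eigenfunction with eigenvalue $1/4+t^2$ is $P_{-1/2+it}(\cosh\rho)$ times its value at the center, so the average of $\Phi$ is the integral in \eqref{eq:identity}.

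It remains to identify the constant. Kronecker's limit formula for $\zeta_K$ says that
\[
-\log\big(\Im\varpi\,|\eta(\varpi)|^4\big)=\frac{L'}L(1,\chi_{-7})-\gamma+\log(2\sqrt7).
\]
Both $z_0$ and $7z_0$ have discriminant $-7$, so they are $SL_2(\mathbb Z)$-equivalent to $\varpi$. Hence $y_0|\eta(z_0)\eta(7z_0)|^2=7^{-1/2}\,\Im\varpi\,|\eta(\varpi)|^4$ and
\[
U(z_0)=\frac{L'}L(1,\chi_{-7})-\gamma+\log14 .
\]
Comparison with \eqref{eq:C} gives $U(z_0)+c_1=c$.
\end{proof}

To cut the sum off sharply we must use complex $r$ near the unit circle, where the Legendre function can be almost as large as $e^{\pi t/2}$. We therefore need the precise exponential decay of $\nu$.

\begin{lemma}\label{lem:triple}
For $T\ge2$ we have $\int_0^Te^{\pi t}d\nu(t)\ll T^2\log^2T$.
\end{lemma}

\begin{proof}
For $z_1,z$ in the upper half-plane, with imaginary parts $y_1,y$, put $Y=(z_1-\overline z)/2i$. Let $\ell(z)=2\pi iz/3+\cdots$ be the holomorphic logarithm of $\eta(z)\eta(7z)$. Define
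\[
V(z_1,z)=\frac Y{y_0}G(z_1)\overline{G(z)},\qquad U(z_1,z)=-\log Y-\ell(z_1)-\overline{\ell(z)},
\]
and $\Phi(z_1,z)=V(z_1,z)-3\beta(U(z_1,z)+c_1)$. These functions are holomorphic in $z_1$ and antiholomorphic in $z$, and on the diagonal they equal $V$, $U$ and $\Phi$. Such a function is determined by its diagonal, so each is invariant under the diagonal action of $\Gamma$. Also $\Phi(z,z_1)=\overline{\Phi(z_1,z)}$.

Define $\rho>1$ by $\cosh(\rho/2)=T$. Let $\mathcal I$ be the result of averaging $|\Phi(z_1,z)|^2$ over the $z_1$ at hyperbolic distance $\rho$ from $z$, and then integrating over $z\in\Gamma\backslash\mathbb H$. We estimate $\mathcal I$ from both sides.

\emph{The lower bound.} Write $z_1=(z-\overline zw)/(1-w)$, so that the circle is $|w|^2=1-T^{-2}$, and expand $\Phi(z_1,z)=\sum_n\Phi_n(z)w^n/n!$. As a function of $w$ and $z$ this is annihilated by $(1-w)\partial_w-2iy\partial_z$. Hence $\Phi_0=\Phi$ and $\Phi_{n+1}=(2iy\partial_z+n)\Phi_n$. These are the Maass raising operators, and the usual integration by parts gives
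\[
\|\Phi_n\|^2=\int_0^\infty\prod_{k=0}^{n-1}\big(t^2+(k+\tfrac12)^2\big)\,d\nu(t).
\]
There are no boundary terms, because of the behavior of $\Phi$ at the cusp. We have $\prod_{k\ge0}(1+t^2/(k+\frac12)^2)=\cosh\pi t$, and the factors with $k\ge n$ contribute at most $e^{t^2/n}$. So for $t\le T$ and $n\ge T^2$ the integrand is $\gg n!^2e^{\pi t}/n$. By Parseval's identity, keeping only $T^2\le n\le2T^2$,
\begin{equation}\label{eq:lower}
\mathcal I=\sum_{n\ge0}\frac{\|\Phi_n\|^2}{n!^2}(1-T^{-2})^n\gg\int_0^Te^{\pi t}d\nu(t).
\end{equation}

\emph{The upper bound.} Let $h(z)=\max_{g\in\Gamma}\Im gz$. There is a constant $c_0\in(0,1)$ such that $c_0\le h(z)\le\max(y,1/7y)$. By invariance and the Fourier expansions,
\begin{equation}\label{eq:height}
V\ll h,\qquad U=\tfrac{4\pi}3h-\log h+O(1),\qquad y|\partial_zU|\ll h .
\end{equation}
For two points at distance $\rho$ we have $|Y|^2=T^2yy_1$, and we claim that
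\begin{equation}\label{eq:crude}
|\Phi(z_1,z)|^2\ll T^2h(z)h(z_1).
\end{equation}
First, $|V(z_1,z)|^2=T^2V(z)V(z_1)$. Next, the last estimate in \eqref{eq:height} gives $y|\ell'(z)|\ll h(z)$, and hence $\Im z'\,|\partial_{z'}U(z',z)|\ll h(z')$ for every $z'$. Integrate this along the geodesic from $z$ to $z_1$. At distance $\tau$ from $z$ we have $h(z')\le\min(e^\tau h(z),e^{\rho-\tau}h(z_1))$, so the integral is $O((e^\rho h(z)h(z_1))^{1/2})$. The initial value $U(z)\ll h(z)$ obeys the same bound. Since $e^\rho\asymp T^2$, this proves \eqref{eq:crude}.

The measure that defines $\mathcal I$ is Haar measure on $\Gamma\backslash PSL_2(\mathbb R)$, and it is preserved by exchanging $z$ and $z_1$. At the cost of a factor $2$ we may therefore assume that $h(z)\le h(z_1)$. We take $z$ in a fundamental domain on which $|x|\le1/2$ and $y=h(z)$.

Suppose first that $y_1\ge c_0$. Then $y\le h(z_1)\ll y_1$. The multiples of $Y$ in $\Phi(z_1,z)$ cancel, and we are left with
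\[
\Phi(z_1,z)\ll1+|\log Y|+|Y|(e^{-2\pi y}+e^{-2\pi y_1}).
\]
Thus $|\Phi(z_1,z)|^2\ll(\rho+|\log y|)^2+T^2yy_1e^{-c'y}$ for some $c'>0$. The function $y_1$ is harmonic, so its average over the circle is $y$. These pairs therefore contribute $O(T^2)$ to $\mathcal I$.

Suppose next that $y_1<c_0$, which forces $y\le e^\rho$. Put $U^*(z_1)=U(z_1)-\frac{4\pi}3y_1$. As in Lemma \ref{lem:identity}, the average of $U^*$ over the whole circle is $U^*(z)+2\log T\le\rho+O(1)$. At points of the circle with $y_1\ge c_0$ we have $U^*(z_1)=-\log y_1+O(1)\ge-2\rho-O(1)$. At points with $y_1<c_0$ we have $U^*(z_1)\ge h(z_1)-O(1)$ by \eqref{eq:height}. Hence the average of $h(z_1)\mathbf 1_{y_1<c_0}$ is $O(\rho)$. By \eqref{eq:crude} these pairs contribute
\[
\ll T^2\int_{c_0}^{e^\rho}y\,\rho\,\frac{dy}{y^2}\ll T^2\rho^2 .
\]
So $\mathcal I\ll T^2\log^2T$, and the lemma follows from \eqref{eq:lower}.
\end{proof}

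Extend $\mu$ evenly to $\mathbb R$, and put
\begin{equation}
d\omega(t)=\frac{\Gamma(2it)}{\Gamma(\frac12+it)^2\,\Gamma(\frac32+it)}\,d\mu(t),\qquad \omega_m=\int_{m-1\le|t|<m}d|\omega|(t).
\end{equation}
The number $\omega_1$ is finite, because $t_j>0$ and $\mathcal E_t(z_0)\ll|t|$ near $t=0$. For $|t|\ge1$ the gamma quotient is $\asymp|t|^{-3/2}e^{\pi|t|/2}$ in modulus. So \eqref{eq:weyl} and Cauchy's inequality give $\omega_m^2\ll m^{-2}\int_{[m-1,m)}e^{\pi t}d\nu$ for $m\ge2$. By Lemma \ref{lem:triple}, for $T\ge1$,
\begin{equation}\label{eq:omega}
\sum_{T\le m<2T}\omega_m^2\ll\log^22T,\qquad \sum_{T\le m<2T}\omega_m\ll T^{1/2}\log2T .
\end{equation}

We can now give an explicit formula for the error term.

\begin{lemma}\label{lem:explicit}
Let $X^{1/2}\le H\le X$. Let $W$ be smooth and compactly supported in $(0,4X)$, with $\int|W|\ll1$ and $\int|W^{(5)}|\ll H^{-5}$. Then
\begin{multline}
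\int_0^\infty\Delta_2(u)W(u)\,du=\int_{-\infty}^\infty\Big(\int_0^\infty W(u)u^{1/2+it}du\Big)d\omega(t)\\
+O\big((1+X^{5/2}H^{-4})\log X\big).
\end{multline}
\end{lemma}

\begin{proof}
Laplace's integral writes $P_{-1/2+it}(\frac{1+r}{1-r})$, for $|r|<1$, as an average of $v^{-1/2+it}$ over the segment joining the two points $v=(1\pm\sqrt r)/(1\mp\sqrt r)$. Both points have positive real part. So on each compact subset of the disc this function is $O(e^{(\pi/2-\delta)t})$ for some $\delta>0$. By \eqref{eq:omega} and analytic continuation, \eqref{eq:identity} holds for all $|r|<1$.

Take $r=e^{-\xi}$ with $\sigma=1/X$. Then
\begin{equation}\label{eq:laplace}
\int_0^\infty S_2(u)e^{-u\xi}du=\frac{1-r}{2\xi\sinh\frac\xi2}\sum_{n\ge0}a_n^2r^n .
\end{equation}
We claim that
\begin{multline}\label{eq:claim}
\int_0^\infty\Delta_2(u)e^{-u\xi}du=\int_{-\infty}^\infty\Gamma(\tfrac32+it)\xi^{-3/2-it}d\omega(t)\\
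+O\big(|\xi|^{-1}+X^{5/2}|\xi|^3\log(2X|\xi|)\big).
\end{multline}
Write $T=X|\xi|\ge1$. Then $|\arg\xi|\le\pi/2-1/T$, and so
\begin{equation}\label{eq:damp}
|\Gamma(\tfrac32+it)|\,e^{|t\arg\xi|}\ll(1+|t|)e^{-|t|/T}.
\end{equation}
By \eqref{eq:omega}, the integral on the right of \eqref{eq:claim} converges absolutely and is $O(X^{3/2}\log2T)$. The left side is $O(X^2\log X)$, by \eqref{eq:laplace} and \eqref{eq:identity} at $r=e^{-1/X}$, where the Legendre function has modulus at most $1$. This proves \eqref{eq:claim} for $|\xi|>1$.

Now let $|\xi|\le1$. The first term on the right of \eqref{eq:identity} contributes $3\beta(c-\log\xi)\xi^{-2}+O(|\xi|^{-1})$ to \eqref{eq:laplace}, and $(c-\log\xi)\xi^{-2}$ is the Laplace transform of $u(\log\frac u2+C)$. For the second term put $v=\tanh(\xi/4)$, so that $\frac{1+r}{1-r}=\frac12(v+v^{-1})$. We use the classical expansion
\begin{multline*}
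P_{-1/2+it}\Big(\frac{v+v^{-1}}2\Big)\\
=\sum_\pm\frac{\Gamma(\pm2it)}{\Gamma(\frac12\pm it)^2}(4v)^{1/2\mp it}\,{}_2F_1(\tfrac12,\tfrac12\mp it;1\mp it;v^2).
\end{multline*}
The coefficients of the hypergeometric series have modulus at most $1$, so the series is $1+O(|\xi|^2)$ uniformly in $t$. Moreover $\log4v=\log\xi+O(|\xi|^2)$, and $|\arg v|\le|\arg\xi|$ because $\tan\arg v=\sin\frac\theta2/\sinh\frac\sigma2$. Integrating the derivative of $\lambda\mapsto e^{(1/2-it)\lambda}$ from $\log\xi$ to $\log4v$, we get
\[
\frac{(4v)^{1/2-it}\,{}_2F_1(\frac12,\frac12-it;1-it;v^2)}{2\xi\sinh\frac\xi2}
=\xi^{-3/2-it}+O\big((1+|t|)|\xi|^{1/2}e^{|t\arg\xi|}\big).
\]
Integrate this against $\Gamma(\frac32+it)\,d\omega(t)$. By \eqref{eq:damp} and \eqref{eq:omega} the error is $O(|\xi|^{1/2}T^{5/2}\log2T)$, which completes the proof of \eqref{eq:claim}.

Finally, multiply \eqref{eq:claim} by $\frac1{2\pi}\int W(u)e^{u\xi}du\ll(1+H|\xi|)^{-5}$ and integrate over $\theta\in\mathbb R$. All the integrals converge absolutely. Since $\Gamma(\frac32+it)\xi^{-3/2-it}$ is the Laplace transform of $u^{1/2+it}$, Parseval's identity gives the lemma.
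\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Fix smooth functions $\phi_+,\phi_-\ge0$ of integral $1$, supported in $[0,1]$ and $[-1,0]$ respectively. Let $X^{-1/2}\le\delta\le1/2$ and $X\le v\le2X$, and apply Lemma \ref{lem:explicit} with $H=\delta X$ to
\[
W_\pm(u)=\frac1{\delta v}\phi_\pm\Big(\frac{u-v}{\delta v}\Big).
\]
We have $\int W_\pm(u)u^{1/2+it}du=v^{1/2+it}\psi_\pm(t)$, where
\[
\psi_\pm(t)=\int\phi_\pm(s)(1+\delta s)^{1/2+it}ds\ll(1+\delta|t|)^{-2}.
\]
Since $S_2$ is increasing,
\[
\int\Delta_2W_--O(\delta X\log X)\le\Delta_2(v)\le\int\Delta_2W_++O(\delta X\log X).
\]
Also $X^{5/2}H^{-4}\le H$. Hence
\begin{equation}\label{eq:sandwich}
\Delta_2(v)\ll X^{1/2}\sum_\pm\Big|\int_{-\infty}^\infty v^{it}\psi_\pm(t)\,d\omega(t)\Big|+\delta X\log X .
\end{equation}
By \eqref{eq:omega} the integrals are $O(\delta^{-1/2}\log X)$. The choice $\delta=X^{-1/3}$ gives $\Delta_2(X)\ll X^{2/3}\log X$, and we take $X=2N$.
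\end{proof}

\section{The true size of the error terms}\label{sec:size}

\subsection{The first moment}

The recipe, as applied in \cite{CS}, allows an error $O(N^{-1/2+\ve})$ in $\mathcal M_1(N)$. In mean square the error has order $N^{-3/4}$.

\begin{theorem}\label{thm:ms1}
As $X\to\infty$,
\begin{equation}
\sum_{N\le X}E_1(N)^2\sim\frac{\Sigma}{6\cdot7^{1/4}\sqrt\pi}\,X^{3/2},\qquad\text{where}\quad\Sigma=\sum_{m\ge1}\frac{R(m)^2}{m^{3/2}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $G_0=G-2\beta$. By \eqref{eq:D}, the middle expression in \eqref{eq:two}, and Parseval's identity,
\begin{equation}\label{eq:pars}
\sum_{M\ge1}\Delta_1(M)^2e^{-2M\sigma}=\frac1{2\pi}\int_{-\pi}^\pi\frac{|G_0(\frac12+x+iy)|^2}{4(\cosh\sigma-\cos\theta)^2}\,d\theta,
\end{equation}
where
\[
x=\frac{y_0\sin\theta}{\cosh\sigma-\cos\theta},\qquad y=\frac{y_0\sinh\sigma}{\cosh\sigma-\cos\theta}.
\]
Let $\sigma\to0$. The denominator in \eqref{eq:pars} is $\asymp|\xi|^4$, and $y\asymp\sigma/|\xi|^2$. Fix a small $\delta>0$ and write $\theta=v\sqrt\sigma$.

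For $|v|\le\delta$ we have $y\gg1$ and $G_0\ll1/y$. The integrand is $O(\sigma^{-2})$, so this range contributes $O(\delta\sigma^{-3/2})$.

Divide the range $|v|\ge1/\delta$ into dyadic pieces $|\theta|\asymp\lambda$. On such a piece $y\asymp y_\lambda:=\sigma/\lambda^2$, and $x$ runs monotonically over an interval of length $O(1/\lambda)$, with $|dx/d\theta|\asymp\lambda^{-2}$. Parseval's identity and the bound $R(m)\ll m^{1/8}$ give
\begin{align*}
\int_0^1\sup_{y\asymp y_\lambda}|G_0(x+iy)|^2dx&\ll\int_{y\asymp y_\lambda}\int_0^1\big(|G_0|^2+y^2|G_0'|^2\big)\,dx\,\frac{dy}y\\
&\ll y_\lambda^{-5/4}.
\end{align*}
So the piece contributes $\ll\lambda^{-3}y_\lambda^{-5/4}=\sigma^{-3/2}(\sqrt\sigma/\lambda)^{1/2}$, and the whole range contributes $O(\delta^{1/2}\sigma^{-3/2})$.

For $\delta<|v|<1/\delta$ we have $y\to2y_0/v^2$, the denominator is asymptotic to $\sigma^2v^4$, and the Fourier series of $G_0$ converges absolutely and uniformly. Multiply out $|G_0|^2$. Here $|dx/dv|\asymp_\delta\sigma^{-1/2}$ and $d^2x/dv^2\ll_\delta\sigma^{-1/2}$, so an integration by parts shows that the off-diagonal terms contribute $o(\sigma^{-3/2})$. Letting $\sigma\to0$ and then $\delta\to0$, we see that $\sigma^{3/2}$ times \eqref{eq:pars} tends to
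\[
\frac{2\beta^2}{\pi}\sum_{m\ge1}R(m)^2\int_{-\infty}^\infty e^{-8\beta m/v^2}\frac{dv}{v^4}=\frac{\Sigma}{32\cdot7^{1/4}} .
\]
Karamata's Tauberian theorem now gives
\[
\sum_{M\le2X}\Delta_1(M)^2\sim\frac{\Sigma}{3\cdot7^{1/4}\sqrt\pi}X^{3/2}.
\]
Since $\Delta_1(2N-1)=\Delta_1(2N)+2\beta$, the even $M$ account for half of this.
\end{proof}

\subsection{The second moment}

For the second moment the exponent in the conjecture is the right one.

\begin{theorem}\label{thm:ms2}
\textup{(a)} For every smooth function $w$ with compact support in $(0,\infty)$,
\begin{multline}
\frac1N\sum_{n\ge1}L(1/2,\chi^{4n-3})^2w\Big(\frac nN\Big)\\
=\frac{3\pi}{\sqrt7}\int_0^\infty\big(\log(Nx)+C+1\big)w(x)\,dx+O_w(N^{-1/2}).
\end{multline}

\textup{(b)} For all large $X$,
\begin{equation}
X^2\ll\sum_{N\le X}E_2(N)^2\ll X^2\log^3X .
\end{equation}

\textup{(c)} There are constants $b>0$ and $B>1$ such that, for all large $X$, the interval $[X,BX]$ contains integers $N_+$ and $N_-$ with
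\[
E_2(N_+)>bN_+^{1/2},\qquad E_2(N_-)<-bN_-^{1/2}.
\]
\end{theorem}

\begin{proof}
The sum in (a) is $\int w(\frac{u+3/2}{2N})\,dS_2(u)$. The main term of $S_2$ contributes $N$ times the stated main term, up to $O(\log N)$. What remains is $-\int\Delta_2W$, with $W(u)=\frac1{2N}w'(\frac{u+3/2}{2N})$. Here $\int W(u)u^{1/2+it}du\ll N^{1/2}(1+|t|)^{-2}$. So (a) follows from Lemma \ref{lem:explicit}, with $H=X\asymp N$, and \eqref{eq:omega}.

Since $a_n=0$ for odd $n$, we have
\begin{equation}\label{eq:step}
\Delta_2(u)=E_2(N)+O(\log2N)\qquad(2N-\tfrac32\le u<2N+\tfrac12).
\end{equation}
So in (b) and (c) we may work with $\Delta_2$. Take $\delta=X^{-1/2}$ in \eqref{eq:sandwich}. Inserting a smooth majorant in $\log v$ and opening the square, we find that
\begin{align*}
\int_X^{2X}\Big|\int v^{it}\psi_\pm(t)\,d\omega(t)\Big|^2\frac{dv}v
&\ll\iint\frac{|\psi_\pm(t)\psi_\pm(t')|}{1+|t-t'|^2}\,d|\omega|(t)\,d|\omega|(t')\\
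&\ll\sum_{m\ge1}\frac{\omega_m^2}{(1+\delta m)^4}\ll\log^3X
\end{align*}
by \eqref{eq:omega}. Hence $\int_X^{2X}\Delta_2(v)^2dv\ll X^2\log^3X$, which gives the upper bound in (b).

For the lower bounds we must show that the cusp forms really contribute, that is, that $\mu$ has an atom. We have no positivity for the numbers $\langle\Phi,u_j\rangle u_j(z_0)$, and we use instead the vanishing of $a_n$ for odd $n$. Take $r=-e^{-\sigma}$ in \eqref{eq:identity}, which is valid for $|r|<1$, and let $\sigma\to0$. The series $\sum a_n^2r^n$ is even in $r$. So by \eqref{eq:identity} at $r=e^{-\sigma}$, the left side is asymptotic to $6\beta\sigma^{-1}\log(1/\sigma)$. The first term on the right stays bounded. Therefore
\begin{equation}\label{eq:big}
\int_0^\infty P_{-1/2+it}(\cos\alpha)\,d\mu(t)\gg\sigma^{-1}\log(1/\sigma),
\end{equation}
where $\cos\alpha=\tanh\frac\sigma2$ and $1\le\alpha\le\pi/2-\sigma/3$. Mehler's integral gives
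\[
P_{-1/2+it}(\cos\alpha)=\frac2\pi\int_0^\alpha\frac{\cosh tu\,du}{\sqrt{2(\cos u-\cos\alpha)}}\ll\frac{e^{t\alpha}}{(1+t)^{1/2}} .
\]
We have $E(z_0,s)=E(7z_0,s)=(\sqrt7/2)^s\zeta_K(s)/\zeta(2s)$. By \eqref{eq:eis} and \eqref{eq:RS}, the continuous part of $\mu$ thus has density
\[
\ll e^{-\pi t/2}(1+t)^\ve|\zeta_K(\tfrac12+it)|^3 .
\]
The classical Weyl bounds and fourth moment bounds for $\zeta(s)$ and $L(s,\chi_{-7})$ give $\int_0^T|\zeta_K(\frac12+it)|^3dt\ll T^{4/3+\ve}$. So the continuous part contributes only $O(\sigma^{-5/6-\ve})$ to \eqref{eq:big}, and $\mu$ must have an atom at some $t_0>0$.

Choose a smooth $\phi\ge0$ of integral $1$, supported in $[1,2]$, such that $\psi(t)=\int\phi(s)s^{1/2+it}ds$ does not vanish at $t_0$. Lemma \ref{lem:explicit} with $H=X$, and the Riemann--Lebesgue lemma for the continuous part, give
\begin{equation}\label{eq:ap}
X^{-3/2}\int_0^\infty\Delta_2(u)\phi\Big(\frac uX\Big)du=F(\log X)+o(1),
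\end{equation}
where $F(\tau)=\sum_t\omega(\{t\})\psi(t)e^{it\tau}$. This series converges absolutely by \eqref{eq:omega}. So $F$ is a real, uniformly almost periodic function. It has mean zero and does not vanish identically, so it takes both signs. Hence there is a $b'>0$ such that every sufficiently long interval contains a point where $F>b'$ and a point where $F<-b'$. With \eqref{eq:step} this proves (c). Cauchy's inequality applied to \eqref{eq:ap} at such a point gives the lower bound in (b).
\end{proof}

Applying Chebyshev's inequality to (b) on dyadic intervals gives the conjecture for almost all $N$.

\begin{corollary}
Let $0<\ve<1/2$. For all but $O(X^{1-2\ve}\log^3X)$ of the integers $N\le X$,
\[
\Big|\mathcal M_2(N)-\frac{3\pi}{\sqrt7}(\log N+C)\Big|\le N^{-1/2+\ve}.
\]
\end{corollary}

\section{Conclusion}

The second moment of this family agrees with the orthogonal prediction, lower order term included. Its fluctuations are described by the spectrum of $\Gamma$, and in mean square they have the size that Conrey and Snaith expected. Several problems remain. (1) Prove \eqref{eq:conj} for every $N$. Even a power saving over Theorem \ref{thm:second} would be the analogue of passing the exponent $2/3$ in the error term for the fourth moment of $\zeta(s)$. (2) Prove that $E_1(N)\ll N^{1/4+\ve}$, as Theorem \ref{thm:ms1} suggests. The conjectured bound for the ellipse would give only $N^{3/10+\ve}$ in Theorem \ref{thm:first}. (3) Close the logarithmic gap in Theorem \ref{thm:ms2}(b). (4) Evaluate $\mathcal M_3(N)$, which corresponds to the sixth moment of $\zeta(s)$.

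\end{document}
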